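\documentclass[aps,pre,twocolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathcal{K}}

\begin{document}

\title{Lower bounds on the fractal dimension of dipolar aggregates at every positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the off-lattice model of Pastor-Satorras and Rub\'{\i} for the diffusion-limited aggregation of magnetic particles. Simulations suggested that its fractal dimension $D$ falls towards $1$ on cooling, either smoothly or at a critical temperature. We prove that neither happens for large clusters. In the plane, at every $T>0$, a cluster of $N$ particles has radius at most $\xi^{1/3}N^{2/3}$ with high probability, where $\ln\xi=O(1+1/T)$. Hence $D\ge3/2$. A corresponding mass bound holds around every particle, down to distances of order $\ln N$. In three dimensions we prove $D\ge2$ at every $T>0$, which excludes a predicted transition at $D=3/2$. The proofs treat the simulated dynamics itself, without truncating the interaction or assuming detailed balance.
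\end{abstract}

\keywords{Magnetic colloids, diffusion-limited aggregation, dipolar interactions, rigorous bounds}

\maketitle

\section{Introduction}

Diffusion-limited aggregation (DLA) \cite{ws} is the basic model of fractal growth in colloids. Its particles interact only on contact. Magnetic particles also interact at a distance and tend to form chains, so one may ask whether their aggregates have a different fractal dimension $D$.

Pastor-Satorras and Rub\'{\i} \cite{pr95,pr97} added dipolar forces to DLA through a Metropolis rule at reduced temperature $T_r$. In the plane they measured $D=1.13$ at $T_r=0$, $D=1.35$ at $T_r=10^{-3}$, and the DLA value $1.71$ at $T_r=\infty$. They favored a smooth curve $D(T_r)$, but left open the alternative of a jump from $1.13$ to $1.71$ near $T_r=3\times10^{-4}$ \cite{pr97}. In three dimensions they found $D=1.37$ at $T_r=0$ and predicted a critical temperature at which $D=3/2$, below which clusters would be mutually transparent \cite{pr99}. Later simulations of a lattice deposition model \cite{santos,tas} showed a crossover to DLA scaling at large sizes, and their authors argued that the low dimensions are finite-size effects. They did not observe the crossover at their lowest temperature. To our knowledge, nothing has been proved about $D$ in the interacting model.

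For free walkers on a lattice, Kesten proved $D\ge3/2$ in the plane \cite{k87} and $D\ge2$ in three dimensions \cite{k90}. These are still the best known exponents; see \cite{dj} for a recent account, including off-lattice results. His method has been extended to other graphs and growth rules \cite{by,bw}, and there is a second proof based on capacity \cite{ls}. Neither argument applies directly here. The planar hitting estimate behind Kesten's method is known for walks with independent centered steps \cite{ll}, and decaying drifts have been treated in fixed wedges \cite{mmw}. A dipolar walker has a drift that is strong along the whole irregular surface of the cluster, and its dynamics need not satisfy detailed balance.

We show in this paper that both of Kesten's exponents hold for dipolar aggregation at every positive temperature. Section~II describes the algorithm and its elementary properties. Section~III treats the plane, where we also bound the mass around every particle and control the dependence on temperature. Section~IV treats three dimensions, where the interaction is marginal and a different argument is needed. Section~V contains our conclusions.

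\section{Cluster formation algorithm}

We use the algorithm of Refs.~\cite{pr97,pr99} in dimension $d=2$ or $3$, with the particle diameter as the unit of length. A cluster consists of centers $x_1=0,x_2,\ldots,x_N$, at mutual distances at least $1$, which carry frozen unit moments $u_i$. Its field is
\begin{equation}
H(x)=\sum_i\frac{3(u_i\cdot n_i)n_i-u_i}{|x-x_i|^3},
\quad n_i=\frac{x-x_i}{|x-x_i|}.
\end{equation}
We write $\delta(x)$ for the distance to the nearest center, $R_N=\max_i|x_i|$ for the radius, and $M_N(x,r)$ for the number of centers within distance $r$ of $x$.

A walker at $X$ with moment $u$ tries a unit step $e$ in a uniformly random direction. The step is accepted with probability
\begin{equation}
\begin{split}
a(e)&=\min\{1,\exp[-\beta\,\Delta E(e)]\},\\
\Delta E(e)&=-u\cdot[H(X+e)-H(X)],
\end{split}
\end{equation}
where $\beta=1/T_r=\mu^2/k_BT$ and $\mu$ is the strength of the moments. After an accepted step, $u$ is aligned with the local field. If the step ends at $\delta\le1$, the walker sticks at the first point of the step where it touches the cluster \cite{pr99}. The particle it touches is its \emph{parent}, with ties broken arbitrarily. Successive parents form a chain of unit bonds leading to the seed.

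Walkers are released at radius $2R_N-5$, and are removed and replaced beyond $2R_N$. We use only that both radii exceed $3R_N/2$ once $R_N>10$, so the release rule for smaller clusters is immaterial. Estimates for a single walker below refer to its motion without removal.

The radius of gyration satisfies $R_g(N)\le R_N$. We define
\begin{equation}
D=\liminf_{N\to\infty}\frac{\ln N}{\ln R_g(N)},
\end{equation}
which is the usual dimension whenever $R_g\sim N^{1/D}$.

We count only accepted steps. Their direction has density $f=a/\langle a\rangle$, where $\langle\cdot\rangle$ is the uniform average over directions. The letters $C$ and $c$ denote positive constants that may change from line to line.

A ball of radius $t$ contains at most $(2t+1)^d$ centers. If $\delta(X)>1$ and $\delta(X+e)\ge1/4$, then
\begin{equation}
\begin{split}
&|H(X+e)-H(X)|\le CF(X),\\
&F(X):=\sum_i|X-x_i|^{-4}\le C\delta(X)^{d-4}.
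\end{split}
\label{force}
\end{equation}
Indeed, each center within distance $2$ contributes at most a constant, and for the others we use the gradient of the dipolar field. Thus for these directions, with $b=C\beta$,
\begin{equation}
f(e)\ge a(e)\ge\exp[-b\,\delta(X)^{d-4}].
\label{accept}
\end{equation}
If $\delta(X)\ge2$, this covers every direction.

Call $e$ an \emph{approach step} if it makes an angle $\theta\in[0.3,0.4]$ with the direction of the nearest center $z$. At least $1/60$ of all directions qualify. With $\delta=\delta(X)$,
\[
|X+e-z|^2=(\delta-1)^2+4\delta\sin^2(\theta/2).
\]
If $\delta>3/2$, an approach step therefore lowers $\delta$ by at least $1/2$. If $\delta\le3/2$, it ends at a distance between $1/4$ and $3/4$ from $z$, and the walker sticks. In both cases it ends at least $1/4$ from every center, so \eqref{accept} applies.

The \emph{free walk} has $f\equiv1$. It can be read off a Brownian motion at its successive exits from unit balls. During each step the Brownian motion stays within distance $1$ of the start of that step.

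We compare path laws through the relative entropy $\KL(P|P')=\E_P\ln(dP/dP')$, which is the expected sum of the relative entropies of the individual steps. For any event $B$ and random variable $g$, we have the standard inequalities
\begin{align}
|P(B)-P'(B)|&\le\sqrt{\KL/2},\label{pinsker}\\
\bigl(\sqrt{P(B)}-\sqrt{P'(B)}\bigr)^2&\le\KL,\label{hellinger}\\
\E_Pg&\le\KL+\ln\E_{P'}\exp g.\label{entropy}
\end{align}

\section{Fractal properties of the clusters in the plane}

In this Section $d=2$, and $C$ and $c$ do not depend on the temperature.

\begin{theorem}\label{thm2d}
For every $T_r>0$ there is a length $\xi\le\exp[C(1+1/T_r)]$ with the following property. For each $N\ge3$, with probability at least $1-N^{-2}$,
\begin{equation}
M_N(x_i,r)\ge\xi^{-1/2}r^{3/2}
\label{mass}
\end{equation}
for all $i\le N$ and all $C\ln N\le r\le R_N$, and
\begin{equation}
R_N\le\xi^{1/3}N^{2/3}.
\label{radius}
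\end{equation}
In particular, $D\ge3/2$ almost surely.
\end{theorem}

We first study a walker near an arbitrary fixed cluster. Far from the cluster it is almost free (Lemma~\ref{compare}), and close to it, it seldom travels far (Lemma~\ref{capture}). The resulting errors can be summed over scales, which bounds the growth probabilities (Lemmas~\ref{block} and~\ref{growth}).

Let $\Gamma$ be the union of the segments joining particles to their parents. It is connected, and $\delta\le1/2$ on it. We use Beurling's estimate \cite{beurling} in the following form. Suppose that $r_1<r_2$ and that $\Gamma$ meets both $\{|x-y|\le r_1\}$ and $\{|x-y|\ge r_2\}$. Then Brownian motion started in either set reaches the other before touching $\Gamma$ with probability at most
\begin{equation}
C_B(r_1/r_2)^{1/2},
\label{beurling}
\end{equation}
where $C_B\ge1$ is an absolute constant.

\begin{lemma}\label{compare}
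Let $h\ge2$ and $S\ge1$. Stop the walker no later than the first time that $\delta\le h$ or $|X-X_0|\ge S$. The probability of any event for the stopped path differs from its free value by at most $bS/h^2$.
\end{lemma}

\begin{proof}
By \eqref{accept}, the values of $\ln f$ lie in an interval of length $b/h^2$. Since $\langle f\rangle=1$, Hoeffding's lemma gives $-\langle\ln f\rangle\le b^2/(8h^4)$. For the free walk $|X_t-X_0|^2-t$ is a martingale, so its mean number of steps is at most $(S+1)^2\le4S^2$. The entropy of the free law relative to the dipolar law is thus at most $b^2S^2/(2h^4)$. Now apply \eqref{pinsker}.
\end{proof}

\begin{lemma}\label{capture}
There is a length $\ell_0$, with $4+b\le\ell_0\le\exp[C(1+b)]$, such that the following holds. If the cluster has diameter at least $2S$, the walker gets to distance $S$ from $X_0$ before sticking with probability at most $C[(\delta(X_0)+\ell_0)/S]^{1/4}$.
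\end{lemma}

\begin{proof}
Fix an absolute constant $K>1$ so large that
\[
2^{-1/4}+(C_B+1)K^{-1/2}(K+2)^{1/4}\le0.9,
\]
and put $L=\lceil4(1+b)K^{3/2}\rceil$. We cut the path into stages and assign to each a \emph{range} that bounds its displacement. Let $\delta$ and $\delta'$ be the distances to the nearest center at the start and at the end of a stage.

If $\delta>L$, the range is $(K+1)\delta$. If moreover $K\delta>S$, we abandon the walker. Otherwise the stage lasts until the walker is within $\delta/2$ of a center or has moved a distance $K\delta$. For the free walk, $\delta'>\delta/2$ forces the Brownian motion to travel $K\delta$ without touching $\Gamma$. The set $\Gamma$ extends at least that far, so \eqref{beurling} bounds the probability by $C_BK^{-1/2}$. For the dipolar walker, Lemma~\ref{compare} adds at most $4bK/\delta\le K^{-1/2}$. Since always $\delta'\le(K+2)\delta$,
\begin{equation}
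\E\,\delta'^{1/4}\le0.9\,\delta^{1/4}.
\label{contract}
\end{equation}

If $\delta\le L$, the stage lasts $2L$ steps or until sticking. Its range is $2L$, and $\delta'\le3L$. A sequence of approach steps sticks within this time, and along it $\sum\delta^{-2}\le\sum_{j\ge0}(1+j/2)^{-2}<3$. By \eqref{accept}, the stage ends in sticking with probability at least
\[
\kappa=60^{-2L}\exp(-3b).
\]

Put $\Lambda=3L^{1/4}/\kappa$. Let $V=\delta^{1/4}+\Lambda$ for a moving walker, and $V=0$ once it has stuck or been abandoned. In a stage with $\delta\le L$, the mean decrease of $V$ is at least $\kappa\Lambda-(3L)^{1/4}\ge(2L)^{1/4}$. Together with \eqref{contract}, this shows that every stage, including an abandoned one, lowers $V$ on average by at least $c\,(\text{range})^{1/4}$. Therefore
\[
\E\Bigl(\sum\text{range}\Bigr)^{1/4}
\le\E\sum\text{range}^{1/4}
\le C[\delta(X_0)^{1/4}+\Lambda].
\]
If the walker travels a distance $S$ or is abandoned, the ranges add up to at least $S$. Markov's inequality gives the claim with $\ell_0=\Lambda^4$.
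\end{proof}

Now let $z$ be a center, and let the walker start at a point $y$ with $|y-z|=s\ge16\ell_0$. Put $h=s^{3/4}\ell_0^{1/4}$. A \emph{block} is the following piece of the path. Its first phase ends when $\delta\le h$ or $|X-z|\notin(s/2,2s)$. If $\delta\le h$ at that moment, a second phase follows, which ends when the walker sticks or has moved a further distance $s/8$. Throughout a block, $s/4\le|X-z|\le3s$.

\begin{lemma}\label{block}
There are absolute constants $C_1$ and $c_1>0$ such that the following holds when $s\ge C_1\ell_0$ and some center is at least $2s$ away from $z$. The walker sticks during the block with probability at least $c_1$. Moreover, if $0\le\phi\le1$ is superharmonic outside $\Gamma$, then
\begin{equation}
\E\,\phi(X_{\rm end})\le\phi(y)
+C\Bigl(\frac{\ell_0}{s}\Bigr)^{1/16}\sup_{|x-z|\ge s/4}\phi(x),
\label{blockeq}
\end{equation}
where a walker that has stuck contributes zero.
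\end{lemma}

\begin{proof}
By Lemma~\ref{compare}, probabilities for the first phase differ from their free values by at most $3bs/h^2\le3(\ell_0/s)^{1/2}$. For the free walk, $\phi(X_t)$ is a supermartingale during this phase, because the unit disks around its positions miss $\Gamma$. By Lemma~\ref{capture}, a second phase is survived with probability at most $C(h/s)^{1/4}=C(\ell_0/s)^{1/16}$. These three facts give \eqref{blockeq}.

With a positive probability that does not depend on $s$, Brownian motion from $y$ closes a loop around $z$ before leaving the annulus $3s/4<|x-z|<3s/2$. Such a loop meets $\Gamma$, so the free walk then ends its first phase with $\delta\le h$. For large $C_1$ the two errors above are small, and the first claim follows.
\end{proof}

\begin{lemma}\label{growth}
For every cluster, every center $z$ and every $1\le r\le R_N/4$, the next particle satisfies
\begin{multline}
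P(\text{its parent is }z)\\
\le C(\ell_0/r)^{1/2}\,P(\text{it lands within $r$ of }z).
\label{growtheq}
\end{multline}
\end{lemma}

\begin{proof}
Let $\ell=C_2\ell_0$, where $C_2\ge C_1$ will be fixed below. We may assume $r>8\ell$, since otherwise the claim is trivial. Some center is at least $R_N/2\ge2r$ away from $z$, so Lemma~\ref{block} applies at all distances between $\ell$ and $r$.

Discard the walker when $|X-z|\ge r$. Let $Q$ be the smallest number such that
\begin{equation}
P(\text{the walker comes within $\rho$ of }z)\le Q(\rho/s)^{1/2}
\label{defQ}
\end{equation}
for all $\ell\le\rho\le s<r$, all starting points at distance $s$ from $z$, and all initial moments. Clearly $1\le Q\le(r/\ell)^{1/2}$. We claim that $Q\le C$.

Fix $\rho$ and $s$. Let $\phi(x)$ be the probability that Brownian motion from $x$ comes within $4\rho$ of $z$ before touching $\Gamma$. This function is superharmonic outside $\Gamma$. For $t<r$, \eqref{beurling} gives
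\begin{equation}
\sup_{|x-z|\ge t/4}\phi(x)\le4C_B(\rho/t)^{1/2}.
\label{phibound}
\end{equation}
Run successive blocks until the walker sticks, is discarded, or is within $4\rho$ of $z$ when a block is due to start. In the last case $\phi=1$. That case must occur before the walker can come within $\rho$ of $z$.

Let $n_k$ be the mean number of blocks that start at a distance in $(2^k\rho,2^{k+1}\rho]$. At least one such block occurs with probability at most $Q(2^{k+1}\rho/s)^{1/2}$. This follows from \eqref{defQ}, or from $Q\ge1$ if $2^{k+1}\rho>s$. Each block is the last with conditional probability at least $c_1$, so
\[
n_k\le c_1^{-1}Q(2^{k+1}\rho/s)^{1/2}.
\]
Summing \eqref{blockeq} over the blocks and using \eqref{phibound}, we bound the left side of \eqref{defQ} by
\begin{multline*}
4C_B\Bigl(\frac\rho s\Bigr)^{1/2}
+C\sum_{k\ge2}n_k\,2^{-k/2}\Bigl(\frac{\ell_0}{2^k\rho}\Bigr)^{1/16}\\
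\le\bigl[4C_B+C\,C_2^{-1/16}Q\bigr]\Bigl(\frac\rho s\Bigr)^{1/2}.
\end{multline*}
Here $C$ does not depend on $C_2$. For a large absolute $C_2$ we get $Q\le4C_B+Q/2$, so $Q\le8C_B$.

Now consider all the walkers released until one sticks. An \emph{excursion} begins when a walker comes within $r/4$ of $z$, and ends when it sticks or reaches distance $r$. No walker is released or removed in this region. Let $n$ be the mean number of excursions. By Lemma~\ref{block}, each excursion ends with a landing within $r$ of $z$ with conditional probability at least $c_1$. The probability on the right of \eqref{growtheq} is therefore at least $c_1n$. To acquire the parent $z$, a walker must come within $2\le\ell$ of $z$ during an excursion. By \eqref{defQ}, the left side is at most $nQ(8\ell/r)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2d}]
We use a local form of Kesten's count of growth paths \cite{k87}. The resulting bound \eqref{thin} is analogous to the exclusion of thin tentacles in internal DLA \cite{jls}.

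Fix an integer $m\ge4$ and a point $w\in\mathbb Z^2$ with $|w|\ge2m$. Let $I$ and $W$ be the disks of radii $m$ and $2m$ around $w$. Put $M_n=M_n(w,2m)$, and let $q_n$ be the conditional probability that particle $n+1$ lands in $W$. If there is a center in $I$, then $R_n\ge m$. Lemma~\ref{growth} with $r=m/4$ shows that each such center becomes the next parent with probability at most $pq_n$, where $p=C(\ell_0/m)^{1/2}\ge m^{-1/2}$.

For a center $x\in I$, let $g(x)$ be the number of particles, starting with $x$, that its chain of parents visits before leaving $I$. Let $Z_n$ be the sum of $2^{g(x)}$ over the centers in $I$ at time $n$. A new particle in $I$ adds $2\cdot2^{g(z)}$ if its parent $z$ is in $I$, and adds $2$ otherwise. The mean increment of $Z_n$ is thus at most $2pq_n(Z_n+1/p)$. Since $Z_n$ changes only when $M_n$ increases,
\[
Y_n=(Z_n+1/p)(1+2p)^{-M_n}
\]
is a supermartingale, with $Y_1\le1/p\le\sqrt m$.

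If some center lies within $1$ of $w$, then $Z_N\ge2^m$. If also $M_N\le m/(8p)$, then $Y_N\ge2^m\exp(-m/4)$. Markov's inequality gives
\begin{multline}
P\bigl(M_N(w,1)\ge1,\ M_N(w,2m)\le m/(8p)\bigr)\\
\le\sqrt m\,2^{-m}\exp(m/4)\le\exp(-m/4).
\label{thin}
\end{multline}
The sum of these probabilities over $|w|\le N$ and $m\ge32\ln N$ is at most $41N^{-6}\le N^{-2}$. Suppose that none of these events occurs.

Take a center $x_i$ and a radius $1280\ln N\le r\le R_N$. If $|x_i|\ge r/5$, put $x'=x_i$. Otherwise choose a center $x'$ with $r/5\le|x'|\le r/5+1$. Let $w$ be a lattice point nearest to $x'$, and let $m=\lfloor r/20\rfloor$. Then $|w|\ge2m$, $m\ge32\ln N$, and $W$ lies within distance $r$ of $x_i$. Hence
\[
M_N(x_i,r)\ge m/(8p)\ge c\,\ell_0^{-1/2}r^{3/2},
\]
which is \eqref{mass} with $\xi=C\ell_0$. Taking $r=R_N$ gives \eqref{radius}. If instead $R_N<1280\ln N$, then \eqref{radius} holds after enlarging $\xi$ by an absolute factor. The Borel--Cantelli lemma now gives $D\ge3/2$.
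\end{proof}

\section{Fractal properties of the clusters in three dimensions}

For $d=3$, the bound \eqref{force} allows a drift of order $\beta/\delta$, which competes with diffusion at every distance. The comparison in Lemma~\ref{compare} is then of no use. Kesten's exponent holds nevertheless.

\begin{theorem}\label{thm3d}
Let $d=3$ and $T_r>0$. Almost surely, $R_N\le N^{1/2+o(1)}$. In particular, $D\ge2$.
\end{theorem}

The proof rests on the fact that $H$ is now harmonic, which is also why $|H|$ has no local maximum in empty space \cite{wing}. This lets us bound the relative entropy of a whole path by the field at its end.

In this Section we fix $0<\eta<1/10$ and let constants depend on $T_r$ and $\eta$. In the lemmas $N$ is large, and the cluster has at most $N$ particles and radius $R\ge N^{1/2}$. Summing over dyadic shells gives $|H|\le C\ln N$ wherever $\delta>1$. Walkers start with their moment along the field, as they do after any step.

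\begin{lemma}\label{energy}
Stop the walker when it sticks or leaves a given bounded set. Let $X_*$ be its last position with $\delta>1$, and let $\nu$ count its steps from positions with $\delta\le2$. The entropy $\KL$ of its path law relative to the free law satisfies
\begin{equation}
\KL\le\beta\,\E|H(X_*)|+C\,\E\nu\le C\ln N.
\label{KLbound}
\end{equation}
\end{lemma}

\begin{proof}
Consider a step from a position with $\delta>2$. By the mean value property, $\langle\Delta E\rangle=0$. Using $\langle\ln f\rangle\le0$ first, we find
\begin{align*}
\langle f\ln f\rangle&\le\langle(f-1)\ln f\rangle\\
&=-\beta\langle(f-1)\max(\Delta E,0)\rangle\\
&\le-\beta\langle(f-1)\Delta E\rangle=-\beta\langle f\Delta E\rangle.
\end{align*}
The second inequality holds because $f$ is a nonincreasing function of $\Delta E$, so its covariance with $\min(\Delta E,0)$ is not positive. Since $u\cdot H(X)=|H(X)|$, we also have
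\[
-\Delta E\le|H(X+e)|-|H(X)|.
\]
The relative entropy of the step is therefore at most $\beta$ times the mean increase of $|H|$.

For a step from $\delta\le2$, approach steps give $f\le1/\langle a\rangle\le60\exp b$, so its relative entropy is at most $C$. Unless the walker sticks, $|H|$ changes by at most $C$, by \eqref{force}. We count no change of $|H|$ for a sticking step. Summing over all steps gives the first inequality in \eqref{KLbound}.

From any position with $\delta\le2$, the walker sticks within two steps with probability at least $(60\exp b)^{-2}$. A given sticking event follows at most two positions in this way. Hence $\E\nu\le C$.
\end{proof}

\begin{lemma}\label{stick}
A walker started at $|X_0|\le5R/4$ sticks before reaching radius $3R/2$ with probability $q\ge c/(\ln N)^2$.
\end{lemma}

\begin{proof}
We first bound the corresponding free probability $q_0$. Choose centers $y_j$ with $j-1<|y_j|\le j$, for $1\le j\le\lfloor R\rfloor$. Spread a unit charge evenly over the spheres of radius $1/2$ around them. Since $|y_i-y_j|\ge\max(1,|i-j|-1)$ for $i\ne j$, its Coulomb energy is at most $C(\ln R)/R$. The union of the spheres thus has capacity at least $cR/\ln R$.

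The Green function of the ball of radius $3R/2$ is at least $c/R$ between points of the ball of radius $5R/4$. Brownian motion therefore hits one of the spheres before leaving with probability at least $c/\ln R$. The free walk has then either stuck or reached $\delta\le3/2$, from where an approach step sticks. So $q_0\ge c/\ln N$.

Positions with $\delta\le2$ are more than two steps from the exit, so the last argument in Lemma~\ref{energy} gives $\E\nu\le Cq$. At the exit, $|H|\le CN/R^3\le C/R$. By \eqref{hellinger} and \eqref{KLbound},
\[
\frac c{\ln N}\le q_0\le2q+2\KL\le Cq\ln N+\frac CR.
\]
The last term is negligible, because $R\ge N^{1/2}$.
\end{proof}

We can bound the growth probability only near points around which there is little mass. This will be enough.

\begin{lemma}\label{light}
Let $\rho\ge N^\eta$. Suppose that, for every $t\ge\rho$, at most $t^2$ centers lie within distance $t$ of a point $w$. Then the next particle lands within $\rho$ of $w$ with probability at most $N^{2\eta}\rho/R$.
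\end{lemma}

\begin{proof}
Start a walker at distance $s>4\rho$ from $w$. Let a \emph{stage} last until it sticks or leaves the shell $s/2<|x-w|<2s$.

We first bound the number $\tau_U$ of steps taken from a part $U$ of the shell whose volume is at most $V$, where $V\ge1$. The free step has characteristic function $\sin|k|/|k|$, so for $n\ge4$ the density after $n$ steps is at most $Cn^{-3/2}$. From any starting point, the free mean of $\tau_U$ is thus at most
\[
4+\sum_{n\ge4}\min(1,CVn^{-3/2})\le CV^{2/3}.
\]
By Markov's inequality and the Markov property, $\tau_U/V^{2/3}$ has an exponential tail for the free walk. In particular, the free mean of $\exp(c\tau_U/V^{2/3})$ is at most $2$. For the dipolar walker, \eqref{entropy} and \eqref{KLbound} give
\begin{equation}
\E\tau_U\le CV^{2/3}\ln N.
\label{occupation}
\end{equation}

Now let $U$ be the part of the shell where $F>s^{-8/7}$. Centers farther than $4s$ from $w$ contribute at most $C/s^2\le s^{-8/7}/2$ to $F$. There are at most $16s^2$ other centers. The balls of radius $s^{2/7}$ around them have total volume at most $Cs^{20/7}$. Outside these balls, their contribution to $F$ has integral at most $Cs^{2-2/7}$. By Markov's inequality, $U$ has volume at most $Cs^{20/7}$.

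Outside $U$, \eqref{force} gives $\langle|f-1|\rangle\le Cs^{-8/7}$. The stage has at most $Cs^2\ln N$ steps on average, by \eqref{occupation} applied to the whole shell. Inside $U$, \eqref{pinsker} gives $\langle|f-1|\rangle\le(2\langle f\ln f\rangle)^{1/2}$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\begin{split}
\E\sum_{\rm steps}\langle|f-1|\rangle
&\le Cs^{6/7}\ln N+(2\KL\,\E\tau_U)^{1/2}\\
&\le Cs^{20/21}\ln N.
\end{split}
\label{drift}
\end{equation}

Let $Y=s/|X_{\rm end}-w|$, with $Y=0$ if the walker sticks. The function $s/|x-w|$ is harmonic, and changes by at most $C/s$ in one step. So \eqref{drift} gives $\E Y\le1+Cs^{-1/21}\ln N$. Since $Y\notin(1/2,2)$, strict concavity gives
\[
Y^{1-\eta}\le1+(1-\eta)(Y-1)-c.
\]
As $s\ge N^\eta$, it follows that $\E Y^{1-\eta}\le1$ for large $N$.

Thus $|X-w|^{\eta-1}$, observed at the ends of successive stages and set to zero on sticking, is a supermartingale until a stage ends within $4\rho$ of $w$. A landing within $\rho$ of $w$ can occur only after such a stage. From distance $s$, its probability is at most $(4\rho/s)^{1-\eta}$.

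We may assume $\rho<R/100$ and $|w|\le R+1+\rho$, since otherwise the lemma is trivial. Consider all the walkers released until one sticks. Let an excursion begin when a walker enters the ball of radius $5R/4$, and end when it sticks or reaches radius $3R/2$. By Lemma~\ref{stick}, the mean number of excursions is at most $C(\ln N)^2$. Each begins at least $R/8$ from $w$. Since $R\le N$, the probability in question is at most
\[
C(\ln N)^2(32\rho/R)^{1-\eta}\le N^{2\eta}\rho/R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3d}]
Put $\rho_0=\lceil N^\eta\rceil$ and $R_*=N^{1/2+3\eta}$. Call $w\in\mathbb Z^3$ \emph{light} at time $n$ if
\[
M_n(w,t)<t^2/(2\rho_0)\quad\text{for all integers }t\ge\rho_0.
\]
A light point satisfies the hypothesis of Lemma~\ref{light} for every $\rho\ge\rho_0$. We will show that it takes a long time for a point to stop being light.

For an integer $t\ge\rho_0$, call particle $n+1\le N$ a \emph{$(w,t)$-arrival} if $R_n\ge R_*$, $w$ is light at time $n$, and the particle lands within $t$ of $w$. By Lemma~\ref{light}, this has conditional probability at most $tN^{-1/2-\eta}$. Among $J=\lfloor tN^{1/2-\eta}\rfloor$ consecutive particles, the probability of at least $k=\lceil t^2/(4\rho_0)\rceil$ such arrivals is at most
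\[
\binom Jk(tN^{-1/2-\eta})^k\le(12\rho_0N^{-2\eta})^k\le2^{-\rho_0/4}.
\]
There are at most $CN^5$ choices of $|w|\le N$, of $t\le N$ and of the first particle. By the Borel--Cantelli lemma, almost surely none of these events occurs once $N$ is large.

Let $x$ be one of the first $N$ centers, with $|x|\ge2R_*$, and let $w$ be a lattice point nearest to it. When $x$ arrives, it and its chain of parents supply $\rho_0$ centers within $\rho_0$ of $w$. So $w$ is not light at that time. Consider the first time at which $w$ is not light, and an integer $t\ge\rho_0$ for which the defining inequality then fails. We have $t\le(2\rho_0N)^{1/2}\le R_*/2$.

Let $x'$ be the oldest center within $t$ of $w$. Then $|x-x'|\le2t$ and $|x'|\ge R_*$. Every other center present in this ball at that time was therefore a $(w,t)$-arrival, and there are at least $t^2/(2\rho_0)-1\ge t^2/(4\rho_0)$ of them. Hence the arrival times of $x'$ and $x$ differ by more than
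\[
tN^{1/2-\eta}\ge\tfrac12|x-x'|\,N^{1/2-\eta}.
\]

Suppose that $R_N\ge3R_*$. Start from an outermost center and repeat the passage from $x$ to $x'$ until the distance from the seed drops below $2R_*$. The displacements add up to at least $R_*$. The elapsed time therefore exceeds
\[
\tfrac12R_*N^{1/2-\eta}=\tfrac12N^{1+2\eta}>N,
\]
which is impossible. So $R_N<3N^{1/2+3\eta}$ for all large $N$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusions}

At any positive temperature, dipolar aggregates have $D\ge3/2$ in the plane and $D\ge2$ in three dimensions. This excludes both scenarios of Ref.~\cite{pr97}. The planar dimension cannot descend smoothly to $1.13$, and it cannot jump to that value at a positive temperature. In particular, the value $1.35$ measured at $T_r=10^{-3}$ is a finite-size effect, as was argued on numerical grounds in Refs.~\cite{santos,tas}. In three dimensions, the critical temperature with $D=3/2$ predicted in Ref.~\cite{pr99} does not exist for large clusters. If the dimensions measured at $T_r=0$ are asymptotic, then $D$ is discontinuous at $T_r=0$.

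In the plane the result is also quantitative. By \eqref{radius}, with high probability
\[
\frac{\ln R_g}{\ln N}\le\frac23+\frac{C(1+1/T_r)}{\ln N}.
\]
The temperatures at which this ratio can exceed $2/3$ by a fixed amount therefore shrink to zero at least as fast as $1/\ln N$. By \eqref{mass}, no part of the cluster is a bare chain over distances much larger than both $\xi$ and $\ln N$. The planar proof makes no use of the directions of the moments. It thus applies equally to moments held perpendicular to the plane, which is the repulsive case relevant to Langmuir monolayers.

Several questions remain open. We have not shown that $D$ equals its DLA value, and our results concern neither $T_r=0$ nor the orientational order of the dipoles. Our bound on $\xi$ is far too large to constrain the low-temperature simulations at the sizes used so far. Its exponential form comes only from the worst-case sticking probability $\kappa$ in Lemma~\ref{capture}, and the true crossover length may be much smaller.

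\begin{thebibliography}{99}

\bibitem{ws} T. A. Witten and L. M. Sander, Phys. Rev. Lett. \textbf{47}, 1400 (1981).

\bibitem{pr95} R. Pastor-Satorras and J. M. Rub\'{\i}, Phys. Rev. E \textbf{51}, 5994 (1995).

\bibitem{pr97} R. Pastor-Satorras and J. M. Rub\'{\i}, \emph{Fractal properties of clusters of colloidal magnetic particles}, arXiv:cond-mat/9709157.

\bibitem{pr99} R. Pastor-Satorras and J. M. Rub\'{\i}, \emph{Dipolar interactions induced order in assemblies of magnetic particles}, arXiv:cond-mat/9911126.

\bibitem{santos} F. de los Santos \emph{et al.}, \emph{Diffusion-limited deposition of dipolar particles}, arXiv:cond-mat/0406610.

\bibitem{tas} M. Tasinkevych, J. M. Tavares, and F. de los Santos, \emph{Diffusion-limited deposition with dipolar interactions: fractal dimension and multifractal structure}, arXiv:cond-mat/0512125.

\bibitem{k87} H. Kesten, J. Phys. A \textbf{20}, L29 (1987).

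\bibitem{k90} H. Kesten, Physica A \textbf{168}, 529 (1990).

\bibitem{dj} A. Dembo and M. Junge, \emph{Diffusion-limited aggregation: boundary, vacancies, and shape exclusion}, arXiv:2610.37625.

\bibitem{by} I. Benjamini and A. Yadin, \emph{Upper bounds on the growth rate of diffusion limited aggregation}, arXiv:1705.06095.

\bibitem{bw} T. Bosch and S. Winter, \emph{On the radial growth of ballistic aggregation and other aggregation models}, arXiv:2308.13193.

\bibitem{ls} I. Losev and S. Smirnov, \emph{How long are the arms in DBM?}, arXiv:2307.14931.

\bibitem{ll} G. F. Lawler and V. Limic, \emph{The Beurling estimate for a class of random walks}, arXiv:math/0403309.

\bibitem{mmw} I. M. MacPhee, M. V. Menshikov, and A. R. Wade, \emph{Moments of exit times from wedges for non-homogeneous random walks with asymptotically zero drifts}, arXiv:0806.4561.

\bibitem{beurling} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane} (American Mathematical Society, Providence, 2005), Sec.~3.8. The outward form follows from Beurling's projection theorem, and the inward form follows from it by inversion.

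\bibitem{jls} D. Jerison, L. Levine, and S. Sheffield, \emph{Logarithmic fluctuations for internal DLA}, arXiv:1010.2483.

\bibitem{wing} W. H. Wing, Prog. Quantum Electron. \textbf{8}, 181 (1984).

\end{thebibliography}

\end{document}
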